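# A short proof of generic well-posedness for almost flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brault and Lejay proved that existence and uniqueness of solutions in the sense of Davie, and convergence of numerical schemes, are generic properties of almost flows on a Banach space. We give a self-contained proof consisting of one induction, used twice, and one telescoping sum. It also gives more: a single residual set works for every initial point, and the almost flow need only depend continuously on its parameter in the supremum norm. The same induction gives a short proof of their theorem on Brownian flows.

## 1. Setting and statement

We use the setting of [BL3]. Let $V$ be a Banach space. All times lie in $[0,T]$. Fix:

- a control $\omega_{s,t}\ge0$, that is, $\omega_{r,s}+\omega_{s,t}\le\omega_{r,t}$ for $r\le s\le t$, and $\sup_{t-s\le h}\omega_{s,t}\to0$ as $h\to0$;
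- a non-decreasing function $\varpi:\mathbb R_+\to\mathbb R_+$ and $\kappa\in(0,1)$ such that $2\varpi(x/2)\le\kappa\varpi(x)$.

Write $w_{s,t}=\varpi(\omega_{s,t})$. This quantity is non-decreasing in the interval $[s,t]$.

An **almost flow** is a family of continuous maps $\phi_{t,s}=\mathrm{id}+\hat\phi_{t,s}:V\to V$, $s\le t$, such that for all $r\le s\le t$, $\lambda\ge0$ and $a,b\in V$:

- **(A1)** $|\hat\phi_{t,s}(a)|\le\delta_{t-s}$.
- **(A2)** If $|a-b|\le\lambda w_{r,s}$, then $|\hat\phi_{t,s}(a)-\hat\phi_{t,s}(b)|\le\delta(1+\lambda)w_{r,t}$.
- **(A3)** The map $\mathfrak d\phi_{t,s,r}=\phi_{t,s}\circ\phi_{s,r}-\phi_{t,r}$ satisfies $|\mathfrak d\phi_{t,s,r}(a)|\le Mw_{r,t}$.

Here $M\geq 0$ is a constant, $\delta_h\downarrow0$ as $h\downarrow0$, and $\delta:=\delta_T$ satisfies the standing assumption $\kappa+2\delta<1$ of [BL3].

An almost flow is **stable** if there are constants $M'$ and $(c_\lambda)_{\lambda\ge0}$ such that:

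- **(S1)** $\operatorname{Lip}(\hat\phi_{t,s})\le\delta$ and $\operatorname{Lip}(\mathfrak d\phi_{t,s,r})\le M'w_{r,t}$.
- **(S2)** If $|a-b|\vee|a'-b'|\le\lambda w_{r,s}$, then
$$|\phi_{t,s}(a)-\phi_{t,s}(b)-\phi_{t,s}(a')+\phi_{t,s}(b')|\le c_\lambda w_{r,t}\big(|a-a'|\vee|b-b'|\big)+(1+\delta)|a-b-a'+b'|.$$

Condition (S2) is the "4-points control". We have made explicit two conventions that are stated in [BL2] and used in [BL3]: $\delta_h\to0$, and the modulus in the 4-points control is non-decreasing.

For a $V$-valued function $y$ of time, put
$$R_{s,t}(y)=y_t-\phi_{t,s}(y_s).$$
A **D-solution** from $a$ is a continuous path with $y_0=a$ and $|R_{s,t}(y)|\le Kw_{s,t}$ for some $K$ and all $s\le t$.

Given a partition $\pi$ of mesh $|\pi|$, the **scheme** $y=y^\pi(a)$ is defined by
$$y_0=a,\qquad y_t=\phi_{t,u}(y_u)\quad\text{for }t\in[u,v],\ [u,v]\text{ a step of }\pi.$$
In [BL3] the values on $\pi$ are interpolated linearly instead. By (A1), the two paths differ by at most $2\delta_{|\pi|}$, so the choice does not affect uniform convergence.

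Finally, let $d_\infty(\phi,\psi)=\sup_{s\le t,\,a}|\phi_{t,s}(a)-\psi_{t,s}(a)|$.

> **Theorem A.** Let $Q$ be a topological space, and let $f\mapsto\phi[f]$ be a $d_\infty$-continuous map from $Q$ to almost flows. Suppose that $\phi[g]$ is stable for all $g$ in a dense set $Q_0\subset Q$. Then there is a $G_\delta$ set $G\supset Q_0$ such that, for every $f\in G$ and every $a\in V$, the almost flow $\phi[f]$ has exactly one D-solution $y(a)$ from $a$. Moreover,
> $$\sup_{a\in V}\|y^\pi(a)-y(a)\|_\infty\longrightarrow0\qquad\text{as }|\pi|\to0 .$$

The set $V\times G$ is a dense $G_\delta$, so it is residual in $V\times Q$. Thus existence, uniqueness and convergence of the schemes are generic in $(a,f)$. This is the main theorem of Brault and Lejay [BL3, Theorem 1]. They assume in addition that $Q$ is a complete metric space, that $\delta$ and $M$ do not depend on $f$, and that $f\mapsto\phi[f]$ is continuous for a stronger distance $d_{\mathcal A}\ge d_\infty$.

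### Previous work

Generic well-posedness of ordinary differential equations goes back to Orlicz [O] and, in Banach spaces, to Lasota and Yorke [LY]. For almost flows, the only proof I know is that of [BL3]. It has four stages.

1. It bounds the remainders of schemes and of D-solutions, using a discrete and a continuous Davie lemma (Lemmas 1–2 there).
2. It constructs integral functionals $\Phi^\pi$ and $\Phi$, and characterises solutions as fixed points using the additive sewing lemma. It then derives convergence in the stable case from consistency and contraction (Propositions 1–4, Corollaries 1–2).
3. It compares the schemes of two almost flows in terms of $d_{\mathcal A}$, uniformly over all partitions (Proposition 5).
4. It applies a lemma of Lasota and Yorke twice, once for convergence and once for uniqueness.

### What is new

The simplification is that **no perturbation estimate uniform in the partition is needed**. Given a stable $\phi$, we first fix one grid with $n$ steps, and only then perturb $\phi$ to $\psi$. Every D-solution of $\psi$, and every scheme of $\psi$ with smaller mesh, is compared with the $n$-step scheme of $\phi$. The perturbation costs a multiple of $n\,d_\infty(\phi,\psi)$, which is harmless because $n$ is already fixed.

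This single comparison gives existence, uniqueness and convergence together. We need neither the functionals and their fixed point theory, nor the additive sewing lemma, nor the continuous Davie lemma, nor $d_{\mathcal A}$. We do not even solve the stable equation first. The proof also works on the whole interval $[0,T]$, whereas Corollary 2 and Proposition 5 of [BL3] take $T$ small in terms of the stable almost flow.

The preliminary estimates in Section 2 are known in substance, and we prove them in full. Lemmas 1 and 2 are Davie's argument [D]. Lemma 3 is the uniform Lipschitz property of [BL2]. Telescoping is the usual way to propagate local errors, and is used in [D]. Sections 2 and 3 form the entire proof of Theorem A and quote no result.

## 2. One induction, used twice

**Lemma 1.** Let $S$ be a finite set of times, let $A\ge0$, and put $\lambda=3A/(1-\kappa-2\delta)$. Let $U_{s,t}\ge0$ be given for $s\le t$ in $S$, with $U_{s,s}=0$, and with $U_{u,v}\le Aw_{u,v}$ for consecutive points $u<v$. Suppose that for $r\le s\le t$ in $S$,
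$$U_{r,s}\le\lambda w_{r,s}\quad\Longrightarrow\quad U_{r,t}\le U_{r,s}+U_{s,t}+(\delta\lambda+A)w_{r,t}.\tag{1}$$
Then $U_{r,t}\le\lambda w_{r,t}$ for all $r\le t$ in $S$.

*Proof.* We use induction on the number of points of $S\cap[r,t]$, and may assume $r<t$. Let $u$ be the last point of $S\cap[r,t)$ with $\omega_{r,u}\le\omega_{r,t}/2$, and let $v$ be the next point of $S$. Either $v=t$ or $\omega_{r,v}>\omega_{r,t}/2$. In both cases $\omega_{v,t}\le\omega_{r,t}/2$. Hence $w_{r,u}+w_{v,t}\le\kappa w_{r,t}$.

The induction hypothesis applies to $(r,u)$ and $(v,t)$, and $A\le\lambda$. So we may use (1) for $(r,u,t)$ and then for $(u,v,t)$:
$$U_{r,t}\le U_{r,u}+U_{u,v}+U_{v,t}+2(\delta\lambda+A)w_{r,t}\le(\kappa\lambda+2\delta\lambda+3A)w_{r,t}=\lambda w_{r,t}.\qquad\square$$

Both applications start from the identity
$$R_{r,t}(y)=R_{s,t}(y)+\big[\phi_{t,s}(y_s)-\phi_{t,s}(\phi_{s,r}(y_r))\big]+\mathfrak d\phi_{t,s,r}(y_r).\tag{2}$$
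The two arguments of $\phi_{t,s}$ in the bracket differ by $R_{r,s}(y)$.

**Lemma 2.** Suppose that (A2) and (A3) hold for times in a finite set $S$. Let $y:S\to V$ satisfy $|R_{u,v}(y)|\le w_{u,v}$ for consecutive points $u<v$. Then for all $s\le t$ in $S$,
$$|R_{s,t}(y)|\le Lw_{s,t},\qquad L:=\frac{3(1+M)}{1-\kappa-2\delta}.$$

*Proof.* Put $U_{s,t}=|R_{s,t}(y)|$. If $U_{r,s}\le Lw_{r,s}$, then (2), (A2) and (A3) give
$$U_{r,t}\le U_{s,t}+U_{r,s}+\big(\delta(1+L)+M\big)w_{r,t}.$$
Since $\delta<1$, Lemma 1 applies with $A=1+M$. $\square$

**Lemma 3.** If $\phi$ is stable, there is $\Lambda\ge1$ such that every composition
$$\phi_{u_k,u_{k-1}}\circ\dots\circ\phi_{u_1,u_0},\qquad u_0\le\dots\le u_k,$$
is $\Lambda$-Lipschitz.

*Proof.* Let $y,z$ be two orbits on $S=\{u_0,\dots,u_k\}$, so that their remainders vanish on consecutive points. Put
$$D=\max_{s\in S}|y_s-z_s|,\qquad U_{s,t}=|R_{s,t}(y)-R_{s,t}(z)|.$$
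Subtract the identities (2) for $y$ and $z$. By Lemma 2, we may apply (S2) with $\lambda=L$ to the difference of the brackets. By (S1), each $\phi_{s,r}$ is $2$-Lipschitz, and we obtain
$$U_{r,t}\le U_{s,t}+(1+\delta)U_{r,s}+(2c_L+M')D\,w_{r,t}.$$
Lemma 1 with $A=(2c_L+M')D$ gives $U_{s,t}\le CDw_{s,t}$, where $C$ depends only on $\phi$. Taking $s=u_0$ and maximising over $t$, we get
$$D\le2|y_{u_0}-z_{u_0}|+CDw_{u_0,u_k}.$$
Choose $N$ such that $Cw_{s,t}\le\frac12$ whenever $t-s\le T/N$. Then every composition with $u_k-u_0\le T/N$ is $4$-Lipschitz.

Cutting $[0,T]$ into $N$ equal intervals splits any composition into at most $N$ such blocks, joined by at most $N-1$ single steps. So $\Lambda=8^N$ works. $\square$

## 3. Proof of Theorem A

**The grid.** For $n\ge1$, put $s_i=iT/n$ for $0\le i\le n$, put $s_{-1}=0$, and let
$$\eta_n=\sum_{i=0}^{n-1}w_{s_{i-1},s_{i+1}}.$$
For $2^{-k-1}<x\le2^{-k}$ we have $\varpi(x)/x\le2\kappa^k\varpi(1)$, so $\varpi(x)=o(x)$ as $x\to0$. Also $\sum_i\omega_{s_{i-1},s_{i+1}}\le2\omega_{0,T}$, and the largest term of this sum tends to $0$. Hence $\eta_n\to0$.

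**The comparison.** Let $\psi$ be any almost flow. Call $z:[0,T]\to V$ an *$(n,K)$-path* of $\psi$ if
$$|z_t-\psi_{t,s_i}(z_{s_i})|\le Kw_{s_{i-1},s_{i+1}}\qquad(0\le i<n,\ \ s_i\le t\le s_{i+1}).$$
There are two examples.

- A D-solution of $\psi$ with constant $K$ is an $(n,K)$-path for every $n$.
- A scheme $z$ of $\psi$ with $|\pi|\le T/n$ is an $(n,L+M)$-path, where $L$ and $M$ are the constants of $\psi$.

To check the second, let $r$ be the last point of $\pi$ with $r\le s_i$. Then $r\ge s_{i-1}$ and $z_{s_i}=\psi_{s_i,r}(z_r)$, so
$$z_t-\psi_{t,s_i}(z_{s_i})=\big[z_t-\psi_{t,r}(z_r)\big]-\mathfrak d\psi_{t,s_i,r}(z_r).$$
The bracket has norm at most $Lw_{r,t}$, by Lemma 2 on $(\pi\cap[0,t])\cup\{t\}$. The last term has norm at most $Mw_{r,t}$.

Now let $\phi$ be stable, with constant $\Lambda$ from Lemma 3. We claim that any two $(n,K)$-paths $z,z'$ of $\psi$ with $z_0=z'_0=a$ satisfy
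$$\boxed{\ \|z-z'\|_\infty\le2\Lambda\big(n\,d_\infty(\phi,\psi)+K\eta_n\big).\ }\tag{3}$$
Fix $t$. Put $t_i=\min(s_i,t)$ and $F_i=\phi_{t_n,t_{n-1}}\circ\dots\circ\phi_{t_{i+1},t_i}$, with $F_n=\mathrm{id}$. Then
$$z_t-F_0(a)=\sum_{i=0}^{n-1}\Big[F_{i+1}(z_{t_{i+1}})-F_{i+1}\big(\phi_{t_{i+1},t_i}(z_{t_i})\big)\Big].$$
The $i$-th term vanishes if $t\le s_i$. Otherwise its norm is at most $\Lambda\big(d_\infty(\phi,\psi)+Kw_{s_{i-1},s_{i+1}}\big)$. The same bounds hold for $z'$, with the same point $F_0(a)$. This proves (3).

**The residual set.** For $g\in Q_0$, let $\Lambda_g$ be the constant of $\phi[g]$ in Lemma 3. Define
$$G=\bigcap_{k\ge1}\ \bigcup_{g\in Q_0,\ n\ge1}\Big\{f\in Q:\ \Lambda_g\big(n\,d_\infty(\phi[g],\phi[f])+\eta_n\big)<\tfrac1k\Big\}.$$
Each union is open. It contains every $f\in Q_0$: take $g=f$ and $n$ large. So $G$ is a $G_\delta$ containing $Q_0$.

**Conclusion.** Fix $f\in G$ and put $\psi=\phi[f]$. By (3), for every $k$ there is an $n$ with the following property:

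> For every $K\ge1$, two $(n,K)$-paths of $\psi$ with the same initial point are within $2K/k$ of each other.

Apply this to two D-solutions from $a$, with a common constant $K\geq1$, and let $k\to\infty$. They coincide, which is uniqueness.

Apply it next to two schemes of mesh at most $T/n$. This shows that $y^\pi(a)$ is Cauchy as $|\pi|\to0$, uniformly in time and in $a$. Let $y(a)$ be the limit. It is continuous in time, since it is also the uniform limit of the linearly interpolated schemes.

Finally, fix $s\le t$ and use partitions containing $s$ and $t$. Lemma 2 gives $|y^\pi_t-\psi_{t,s}(y^\pi_s)|\le Lw_{s,t}$. Since $\psi_{t,s}$ is continuous, this passes to the limit. So $y(a)$ is a D-solution. $\blacksquare$

## 4. The Brownian theorem

The other principal result of [BL3], their Theorem 2, concerns Brownian flows. It is independent of Theorem A, but Lemma 2 shortens its proof too.

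Let $B$ be a Brownian motion in $\mathbb R^d$. Put $B_{s,t}=B_t-B_s$ and $\mathbb B_{s,t}=\int_s^tB_{s,u}\otimes dB_u$, an Itô integral. Let $\sigma=(\sigma_1,\dots,\sigma_d)$ be vector fields on $\mathbb R^m$ of class $C_b^{1+\gamma}$, with $0<\gamma\le1$. For arbitrary $T>0$, define
$$X_t(a)=a+\int_0^t\sigma(X_u(a))\,dB_u,\qquad \phi_{t,s}(a)=a+\sigma(a)B_{s,t}+\tau(a)\mathbb B_{s,t},$$
where $\tau_{ij}=(D\sigma_j)\sigma_i$. Note that $\tau$ is bounded and $\gamma$-Hölder.

> **Theorem B** [BL3, Theorem 2]. Let $1<\theta<1+\gamma/2$ and $w_{s,t}=(t-s)^\theta$. There is a version of $X$ for which the following hold almost surely.
>
> 1. The maps $\psi_{t,s}=X_t\circ X_s^{-1}$ are well defined and form a flow of $C^{1+\beta}_{\rm loc}$-diffeomorphisms, for all $0<\beta<\gamma$.
> 2. For some random $K$ and all $s\le t$, we have $\sup_a|\psi_{t,s}(a)-\phi_{t,s}(a)|\le Kw_{s,t}$. That is, $\psi$ and $\phi$ lie in the same galaxy.
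> 3. For every $a$, the path $X(a)$ is the unique D-solution of $\phi$ from $a$.

Both proofs in [BL3] quote Kunita's diffeomorphism theorem [K]. To obtain assertion 2, one uses regularisation and Sobolev embedding, and the other uses second-order chaining. Step 3 below replaces these arguments by the Borel–Cantelli lemma and Lemma 2.

We do not assume Kunita's theorem. Step 1 consists of the classical moment estimates, as in [K], and global invertibility will follow from Step 3. The moment bound in Step 3 and the uniqueness argument in Step 4 are due to Davie [D, Lemma 4.1 and Proposition 4.3].

Besides Itô's formula, the Burkholder–Davis–Gundy (BDG) inequality and Kolmogorov's continuity criterion, we use two standard facts.

- Almost surely, Chen's relation $\mathbb B_{r,t}=\mathbb B_{r,s}+\mathbb B_{s,t}+B_{r,s}\otimes B_{s,t}$ holds. For each $\alpha<1/2$ there is a random $C$ with $|B_{s,t}|\le C(t-s)^\alpha$ and $|\mathbb B_{s,t}|\le C(t-s)^{2\alpha}$ [FH, §3.2].
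- Hadamard's theorem: a proper $C^1$ map $\mathbb R^m\to\mathbb R^m$ whose Jacobian determinant never vanishes is a diffeomorphism [G].

*Proof.* **Step 1: local regularity.** For $q\ge2$, write $\|Z\|_q=\|\sup_t|Z_t|\|_{L^q}$. Suppose that $Z=\xi+\sum_j\int H^jZ\,dB^j$, with bounded predictable matrices $H^j$. Then BDG and Gronwall's lemma give $\|Z\|_q\le C_q\|\xi\|_q$.

Let $J(a)$ solve $J=I+\sum_j\int D\sigma_j(X(a))J\,dB^j$. The preceding estimate gives, in turn,
$$\|X(b)-X(a)\|_q\le C_q|b-a|,\qquad\|J(a)\|_q\le C_q,$$
$$\|J(b)-J(a)\|_q\le C_q|b-a|^\gamma,\qquad\|X(b)-X(a)-J(a)(b-a)\|_q\le C_q|b-a|^{1+\gamma}.\tag{4}$$
For the first bound, $H^j$ is the average of $D\sigma_j$ on the segment $[X(a),X(b)]$. For the others, $H^j=D\sigma_j(X(a))$. In (4), $\xi$ is a stochastic integral whose integrand is bounded by $C|X(b)-X(a)|^\gamma|J(b)|$ and by $C|X(b)-X(a)|^{1+\gamma}$, respectively.

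Itô's formula gives $\det J(a)=\exp E(a)$, where
$$E_t(a)=\sum_j\int_0^t\operatorname{tr}D\sigma_j(X_u(a))\,dB^j_u-\frac12\sum_j\int_0^t\operatorname{tr}\big[D\sigma_j(X_u(a))^2\big]\,du.$$
By BDG, $\|E(b)-E(a)\|_q\le C_q|b-a|^\gamma$. Kolmogorov's criterion, for $C([0,T])$-valued fields, now gives jointly continuous versions of $X,J,E$. They are locally $\beta$-Hölder in $a$ for every $\beta<\gamma$. In particular, almost surely $\det J_t(a)>0$ for all $(t,a)$.

Summing the last bound of (4) over finer and finer subdivisions of $[a,b]$ gives
$$X_t(b)-X_t(a)=\int_0^1J_t\big(a+u(b-a)\big)(b-a)\,du.$$
This holds almost surely for rational $a,b$, and then for all $a,b$ by continuity. So $X_t\in C^{1+\beta}_{\rm loc}$, and $DX_t=J_t$ is everywhere invertible.

**Step 2: (A2) and (A3) on short intervals.** Put $\alpha=\theta/(2+\gamma)<1/2$ and $\kappa=2^{1-\theta}$. Let $r\le s\le t$ with $h=t-r\le1$. With $b=\phi_{s,r}(a)$, Chen's relation gives
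$$\mathfrak d\phi_{t,s,r}(a)=\big[\sigma(b)-\sigma(a)-D\sigma(a)(\sigma(a)B_{r,s})\big]B_{s,t}+\big[\tau(b)-\tau(a)\big]\mathbb B_{s,t}.$$
The two brackets are $O(h^{(1+\gamma)\alpha})$ and $O(h^{\gamma\alpha})$, uniformly in $a$. This proves (A3).

For any $a,b$ with $|a-b|\le\lambda h^\theta$, we have
$$|\hat\phi_{t,s}(a)-\hat\phi_{t,s}(b)|\le C\big(\lambda h^{\theta+\alpha}+\lambda^\gamma h^{\gamma\theta+2\alpha}\big)\le C'h^{\gamma\alpha}(1+\lambda)h^\theta.$$
So there is a random $h_0\in(0,1]$ such that (A2) holds with $\delta=(1-\kappa)/4$ whenever $h\le h_0$.

**Step 3: a remainder bound uniform in $a$.** Fix $a$ and write $X=X(a)$. Then
$$R_{s,t}(X)=\int_s^t\big[\sigma(X_u)-\sigma(X_s)-D\sigma(X_s)(\sigma(X_s)B_{s,u})\big]\,dB_u.$$
By BDG, in every $L^q$,
$$X_u-X_s=O\big((u-s)^{1/2}\big),\qquad X_u-X_s-\sigma(X_s)B_{s,u}=O(u-s).$$
The integrand is therefore $O((u-s)^{(1+\gamma)/2})$ in $L^q$, and $\|R_{s,t}(X)\|_{L^q}\le C_q(t-s)^{1+\gamma/2}$. Consequently,
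$$\mathbb P\big(|R_{u,v}(X)|>w_{u,v}\text{ for some step }[u,v]\text{ of the }n\text{-th dyadic grid}\big)\le C_q\,2^{\,n-nq(1+\gamma/2-\theta)}.$$
This is summable in $n$ when $q$ is large. Hence, almost surely, for each rational $a$ the one-step hypothesis of Lemma 2 holds on all sufficiently fine dyadic grids.

How fine the grid must be depends on $a$, but the constant $L$ of Lemma 2 does not. Thus
$$|R_{s,t}(X(a))|\le Lw_{s,t}\qquad\text{whenever }t-s\le h_0,\tag{5}$$
first for rational $a$ and dyadic $s,t$, and then for all $a,s,t$ by continuity.

Since $\hat\phi$ is bounded, adding increments over intervals of length at most $h_0$ gives
$$\sup_{t,a}|X_t(a)-a|<\infty.\tag{6}$$
So $R_{s,t}(X(a))$ is bounded in $(s,t,a)$, and (5) extends to all $s\le t$ with a larger constant $K$. In particular, every $X(a)$ is a D-solution.

**Step 4: conclusion.** By (6), each $X_t$ is proper. By Step 1 and Hadamard's theorem, it is a diffeomorphism. Its inverse has derivative $J_t(X_t^{-1}(x))^{-1}$, which is locally $\beta$-Hölder. This proves assertion 1. Substituting $a=X_s^{-1}(x)$ in the extended bound (5) proves assertion 2.

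By (6) and the joint continuity of $J^{-1}$, the maps $X_t^{-1}$ are Lipschitz on each ball, uniformly in $t$. Let $y$ be a D-solution from $a$, and put $z_t=X_t^{-1}(y_t)$. The points $y_t$ and $\psi_{t,s}(y_s)$ stay in a fixed ball, so assertion 2 gives
$$|z_t-z_s|=\big|X_t^{-1}(y_t)-X_t^{-1}(\psi_{t,s}(y_s))\big|\le C|y_t-\psi_{t,s}(y_s)|\le C'(t-s)^\theta.$$
Since $\theta>1$, the path $z$ is constant. Hence $y=X(a)$, which proves assertion 3. $\blacksquare$
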